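\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\pt}{\{\bullet\}}
\newcommand{\Cg}{C_G\langle g\rangle}

\begin{document}

\title{Rational Computations of the Topological $K$-Theory of Classifying Spaces without Cocompactness}
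\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a discrete group with a finite dimensional classifying space for proper actions. We construct a Chern character from $K^*(BG)\otimes\Q$ to the rationalized integral cohomology of $G$ and $p$-adic cohomology of the centralizers of its elements of $p$-power order. It is bijective if and only if the finite subgroups of $G$ have bounded order. This computes $K^*(BG)\otimes \Q$ for all groups of finite virtual cohomological dimension. We determine exactly when the result reduces to L\"uck's formula in terms of rational cohomology, and we construct groups of type VF for which that formula is false. We also treat products, integral estimates and Morava $E$-theory.

\smallskip\noindent
Key words: topological $K$-theory, Chern characters, proper actions, groups of type VF.\\
Mathematics Subject Classification 2020: 55N15, 20J05.
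\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Statements of Results}

We will prove the following theorem. Unadorned tensor products are over $\Z$, and $\Z_p$ and $\Q_p$ are the $p$-adic integers and numbers.

\begin{theorem}[Main result]\label{main}
Let $G$ be a discrete group which admits a finite dimensional acyclic proper $G$-$CW$-complex, for instance a finite dimensional model for $\underline EG$. Write $\con_p(G)$ for the set of conjugacy classes of non-trivial elements of $p$-power order and $\Cg$ for the centralizer of $g$. Put
$$T^k(G)=H^k(BG;\Z)\times\prod_{p\text{ prime}}\ \prod_{(g)\in\con_p(G)}H^k(B\Cg;\Z_p).$$
Then the Chern character
$$\ch^n_G\colon K^n(BG)\otimes\Q\longrightarrow\prod_{i\in\Z}\bigl(T^{2i+n}(G)\otimes\Q\bigr)$$
is bijective for all $n$ if and only if the finite subgroups of $G$ have bounded order.
\end{theorem}

The map $\ch^n_G$ is defined for every discrete group in Section~\ref{sec:character}. Proper means that all isotropy groups are finite, and acyclic refers to integral homology. Nothing is assumed about the number of cells, the number of conjugacy classes, or the homology of $G$ and of the centralizers. The theorem yields an isomorphism for all groups of finite virtual cohomological dimension \cite[Theorem~VIII.11.1]{Brown}, for all groups of type $FP_\infty$ in Kropholler's class $\mathbf H\mathfrak F$ \cite{Kropholler,KM}, and for all subgroups of groups with a cocompact model for $\underline EG$.

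It matters that we rationalize after taking cohomology. Composing $\ch^n_G$ with the change of coefficients gives a map
\begin{multline}\label{luck}
\overline{\ch}^n_G\colon K^n(BG)\otimes\Q\longrightarrow\\
\prod_{i\in\Z}\Bigl(H^{2i+n}(BG;\Q)\times\prod_p\prod_{(g)\in\con_p(G)}H^{2i+n}(B\Cg;\Q_p)\Bigr).
\end{multline}
L\"uck \cite[Theorem~0.1]{Luck} proved that the two sides are isomorphic if $\underline EG$ has a cocompact model, and he gave weaker sufficient conditions in \cite[Theorem~6.1]{Luck}. We obtain necessary and sufficient ones. Call a module over a subring of $\Q$ \emph{almost finitely generated} if it is the direct sum of a finitely generated free module and a module of finite exponent.

\begin{theorem}[Range of L\"uck's formula]\label{range}
Suppose that $G$ admits a finite dimensional acyclic proper $G$-$CW$-complex. Then $\overline{\ch}^n_G$ is bijective for all $n$ if and only if the following conditions hold:
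\begin{enumerate}
\item The finite subgroups of $G$ have bounded order;
\item The set $\con_p(G)$ is finite for every prime $p$;
\item The $\Z$-module $H_k(BG;\Z)$ is almost finitely generated for all $k$;
\item The $\Z_{(p)}$-module $H_k(B\Cg;\Z_{(p)})$ is almost finitely generated for all $k$, all primes $p$ and all $(g)\in\con_p(G)$.
\end{enumerate}
\end{theorem}

The same criterion holds for the map constructed in \cite{Luck}, see Remark~\ref{comparison}. Compared with \cite[Theorem~6.1]{Luck}, the assumption on the homology of fixed point sets has disappeared, and the one on centralizers is needed only locally at $p$.

A group is of \emph{type F} if it has a finite classifying space, and of \emph{type VF} if a subgroup of finite index is of type F. Such groups need not have a cocompact model for $\underline EG$ \cite{LN}, a difficulty pointed out in \cite[Remark~6.3]{Luck}. One may hope that L\"uck's formula holds for them nevertheless, since their centralizers of $p$-subgroups are of type VFP over $\F_p$ \cite[Theorem~E]{Hamilton}. However, there need not even be an abstract isomorphism.

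\begin{theorem}[A counterexample of type VF]\label{counter}
For every prime $p$ there is a group $G=H\rtimes\Z/p$ with $H$ of type F such that $G$ and the centralizers of all its elements of finite order are rationally acyclic, whereas
$$K^1(BG)\otimes\Q\cong(\Q_p)^{p-1}.$$
In particular the target of \eqref{luck} is zero for $n=1$ and its source is not.
\end{theorem}

The isomorphism of Theorem~\ref{main} has a uniform integral version. For groups with finitely generated homology it can be expressed by finitely many numbers.

\begin{theorem}[Integral version and finite ranks]\label{integral}
Suppose that $G$ admits an acyclic proper $G$-$CW$-complex of dimension $\le d$ and that the orders of its finite subgroups divide $\ell$.
\begin{enumerate}
\item There is a homomorphism $K^n(BG)\to\prod_{0\le 2i+n\le d}T^{2i+n}(G)$ whose kernel and cokernel are annihilated by a positive integer depending only on $d$ and $\ell$;
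\item Suppose that $H_k(BG;\Z)$ is finitely generated for all $k$. Then the sets $\con_p(G)$ and the numbers
$$r^n_p=\sum_{(g)\in\con_p(G)}\sum_{i\in\Z}\dim_{\Q_p}\bigl(H^{2i+n}(B\Cg;\Z_p)\otimes\Q\bigr)$$
are finite, and $K^n(BG)\otimes\Q\cong\prod_iH^{2i+n}(BG;\Q)\times\prod_{p\mid\ell}(\Q_p)^{r_p^n}$.
\end{enumerate}
\end{theorem}

The ring $K^*(BG)\otimes\Q$ is described in Theorem~\ref{mult}. The analogue of our isomorphism for Morava $E$-theory of any height is Theorem~\ref{morava}.

The first formulas of this kind for infinite groups are due to Adem \cite{Adem1,Adem2}. They concern $p$-adic $K$-theory and groups of finite virtual cohomological dimension with finitely many conjugacy classes of torsion elements and homologically finite centralizers. After \cite{Luck}, Joachim and L\"uck \cite{JL} computed $K^*(BG)$ up to finite groups when there is a cocompact acyclic proper $G$-$CW$-complex. L\"uck, Patchkoria and Schwede \cite{LPS} treated Morava $E$-theory when $\underline EG$ has a cocompact model. Our results remove the cocompactness assumption from these computations, with finite exponent in place of finiteness in the integral case.

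We use several known ideas. Characters are defined by the method of Hopkins, Kuhn and Ravenel \cite{HKR}. Bounds for the denominators in generalized homology were studied by Arlettaz \cite{Arlettaz}, and calculations modulo groups of finite exponent appear in \cite{LRV} and \cite[Section~6]{Luck}. Finite dimension together with bounded isotropy is the hypothesis under which L\"uck and Oliver \cite{LO} construct equivariant vector bundles. For Theorem~\ref{counter} we let a finite group act on Bestvina--Brady groups \cite{BB}, as Leary and Nucinkis do in \cite{LN}. The additional ingredient is an HNN extension which shifts the height function.

The remaining sections are:

\smallskip
\begin{tabular}{ll}
\ref{sec:denominators}. & Rationalization with Bounded Denominators\\
\ref{sec:character}. & The Chern Character of a Borel Construction\\
\ref{sec:proof}. & Proof of the Main Result\\
\ref{sec:structures}. & Multiplicative and Integral Structures\\
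\ref{sec:range}. & Necessary and Sufficient Finiteness Conditions\\
\ref{sec:counter}. & A Counterexample of Type VF\\
\ref{sec:morava}. & Morava $E$-Theory\\
\ref{sec:examples}. & Examples and Further Remarks
\end{tabular}

\section{Rationalization with Bounded Denominators}\label{sec:denominators}

For an infinite complex $Y$ the map $H^k(Y;A)\otimes\Q\to H^k(Y;A\otimes\Q)$ is in general neither injective nor surjective. We need a Chern--Dold character with values in its source.

As in \cite{LRV}, an \emph{almost isomorphism} is a homomorphism of abelian groups whose kernel and cokernel have finite exponent. We call a spectrum \emph{even} if its homotopy groups are torsionfree and vanish in odd degrees.

\begin{lemma}\label{dold}
For even spectra $\bE$, $CW$-pairs $(Y,B)$, integers $n$ and even integers $t$ there are homomorphisms
$$c_t\colon E^n(Y,B)\to H^{n+t}(Y,B;\pi_t\bE)\otimes\Q$$
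with the following properties:
\begin{enumerate}
\item They are natural in $\bE$ and $(Y,B)$ and commute with boundary maps;
\item For $n+t=0$ the map $c_t$ is given by restriction to points;
\item For fixed $\bE$, $n$ and $t$, a positive multiple of $c_t$ comes from a natural homomorphism $E^n(Y,B)\to H^{n+t}(Y,B;\pi_t\bE)$;
\item If $\bE$ is a ring spectrum, then $c=(c_t)_t$ is multiplicative.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bF$ be a spectrum which is bounded below. The spectral sequence $H_a(\bF;\pi^s_b)\Rightarrow\pi_{a+b}\bF$ has finitely many terms in each total degree, and those with $b>0$ have finite exponent. So its edge map, the Hurewicz map $\pi_t\bF\to H_t(\bF;\Z)$, is an almost isomorphism. If $H_{t-1}(\bF;\Z)$ has finite exponent, the universal coefficient theorem therefore gives for every abelian group $A$ an isomorphism
\begin{equation}\label{evaluation}
H^t(\bF;A)\otimes\Q\xrightarrow{\cong}\hom(\pi_t\bF,A)\otimes\Q.
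\end{equation}
This applies to the $(j-1)$-connected cover $\bE\langle j\rangle$ of $\bE$ and even $t\ge j$. Let $u_t\in H^t(\bE\langle j\rangle;\pi_t\bE)\otimes\Q$ correspond to the identity. By \eqref{evaluation} these classes are natural in $\bE$ and compatible with changing $j$.

An element $x\in E^n(Y,B)$ is a map $\Sigma^{-n}\Sigma^\infty(Y/B)\to\bE$. It lifts uniquely to $\bE\langle j\rangle$ for $j\le\min\{-n,t\}$. Put $c_t(x)=x^*u_t$. Assertions (a) and (c) follow since a multiple of $u_t$ comes from $H^t(\bE\langle j\rangle;\pi_t\bE)$. For (b) take $j=t$, in which case $u_t$ is the fundamental class.

For (d) lift the product to $\mu\colon\bF=\bE\langle j\rangle\wedge\bE\langle j\rangle\to\bE\langle 2j\rangle$. Each odd homology group of $\bE\langle j\rangle$ has finite exponent, and so has the torsion subgroup of each even one. By the K\"unneth theorem each odd homology group of $\bF$ has finite exponent. Hence \eqref{evaluation} applies to $\bF$ for even $t$. The classes $\mu^*u_t$ and $\sum_{a+b=t}u_a\times u_b$ agree on products of homotopy classes. These span $\pi_t\bF\otimes\Q$, and $\pi_t\bE$ is torsionfree. So the two classes are equal.
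\end{proof}

Let $(\bE_q)$ and $(Y_q)$ be families of even spectra and of $CW$-complexes or pairs. The group $\prod_qE_q^n(Y_q)$ is the diagonal direct factor of $(\prod_q\bE_q)^n(\coprod_qY_q)=\prod_{q,q'}E_q^n(Y_{q'})$, and likewise for ordinary cohomology. Applying Lemma~\ref{dold} to the even spectrum $\prod_q\bE_q$ we obtain
\begin{equation}\label{family}
c_t\colon\prod_qE^n_q(Y_q)\to\Bigl(\prod_qH^{n+t}(Y_q;\pi_t\bE_q)\Bigr)\otimes\Q.
\end{equation}
These maps satisfy (a) and (b). If only finitely many $Y_q$ are non-empty, \eqref{family} is the product of the individual maps $c_t$.

\section{The Chern Character of a Borel Construction}\label{sec:character}

The letter $q$ denotes a prime power or $1$. Put $\Lambda_1=\Z$, and $\Lambda_q=\Z_p$ if $q>1$ is a power of $p$. The theory $K^*(-;\Z_p)$ is represented by the $p$-completion of the $K$-theory spectrum. We identify the even homotopy groups of these spectra with $\Lambda_q$ by the Bott class.

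Let $\zeta_q=\exp(2\pi i/q)$ and $\Gamma_q=(\Z/q)^\times$. An element $a\in\Gamma_q$ acts on $\Q(\zeta_q)$ by $\sigma_a(\zeta_q)=\zeta_q^a$. Fix $\theta_q\in\Z[\zeta_q]$ whose conjugates form a basis of $\Q(\zeta_q)$, with $\theta_1=1$. Define $\lambda_q\colon\Q(\zeta_q)\to\Q$ by $\lambda_q(y)=\operatorname{tr}_{\Q(\zeta_q)/\Q}(\theta_qy)$. It sends $\Z[\zeta_q]$ to $\Z$.

\begin{lemma}\label{normal}
For every $\Q[\Gamma_q]$-module $V$ the map $\id\otimes\lambda_q$ restricts to an isomorphism $(V\otimes\Q(\zeta_q))^{\Gamma_q}\to V$.
\end{lemma}
\begin{proof}
The basis dual to $\{\sigma_a\theta_q\}$ under the trace form has the shape $\{\sigma_a\theta'\}$. The invariants are the elements $\sum_aav\otimes\sigma_a\theta'$ for $v\in V$, and such an element is sent to $v$.
\end{proof}

Let $X$ be any $G$-$CW$-complex. We view $X_{hG}=EG\times_GX$ as the classifying space of the translation groupoid of $X$. Put
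$$F_q(X)=\{(g,x)\in G\times X\mid |g|=q,\ gx=x\},\qquad Z_q(X)=F_q(X)_{hG},$$
where $u\in G$ acts by $u(g,x)=(ugu^{-1},ux)$. Then $Z_1(X)=X_{hG}$, and $Z_q(\pt)$ is the disjoint union of the spaces $B\Cg$ over the conjugacy classes of elements of order $q$. The group $\Gamma_q$ acts on $Z_q(X)$ by $\rho_a(g,x)=(g^a,x)$. Define
$$T^k_G(X)=\prod_qH^k(Z_q(X);\Lambda_q),$$
and similarly for pairs. Thus $T^k_G(\pt)=T^k(G)$.

Send the pair consisting of $j\in\Z/q$ and the morphism $u\colon(g,x)\to u(g,x)$ to the morphism $ug^j\colon x\to ux$. This is a functor, and it induces a natural map
$$m_q\colon B\Z/q\times Z_q(X)\to X_{hG}.$$
For a finite $p$-group $P$ with complex representation ring $R(P)$ we have $K^0(BP;\Z_p)=R(P)\otimes\Z_p$ and $K^1(BP;\Z_p)=0$ by Atiyah's theorem \cite{Atiyah}. As $R(\Z/q)$ is finitely generated free, the external product is an isomorphism
$$K^*(Y;\Lambda_q)\otimes R(\Z/q)\xrightarrow{\cong}K^*(B\Z/q\times Y;\Lambda_q)$$
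for every $CW$-complex $Y$. Indeed, both sides are cohomology theories satisfying the disjoint union axiom, and they agree on a point. So $m_q^*$, followed by evaluation of characters at $1\in\Z/q$, defines a ring homomorphism
$$\chi_q\colon K^*(X_{hG})\to K^*(Z_q(X);\Lambda_q)\otimes\Z[\zeta_q].$$
We have $m_q\circ(Ba\times\id)=m_q\circ(\id\times\rho_a)$ for $a\in\Gamma_q$. Hence the image of $\chi_q$ is invariant if $a$ acts by $\rho_{a^{-1}}^*\otimes\sigma_a$.

Composing the maps $(\id\otimes\lambda_q)\circ\chi_q$ with \eqref{family} gives the \emph{Chern character}
$$\ch^n_G(X)\colon K^n(X_{hG})\otimes\Q\to\prod_{i\in\Z}\bigl(T_G^{2i+n}(X)\otimes\Q\bigr).$$
We put $\ch^n_G=\ch^n_G(\pt)$.

The functors $F_q$ preserve $G$-$CW$-pairs, homotopies and the attaching of cells. So the source and the target are $G$-cohomology theories, and $\ch^*_G$ is a natural transformation between them. We do not claim the disjoint union axiom for these theories. The construction is compatible with induction, since the translation groupoids of an $H$-space $X$ and of $G\times_HX$ are equivalent for $H\subseteq G$. By Lemma~\ref{dold}~(b) the component of $\ch^0_G(X)$ in degree zero is the rationalization of a map
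$$\kappa\colon K^0(X_{hG})\to T^0_G(X),$$
which restricts the elements $(\id\otimes\lambda_q)\chi_q(x)$ to points.

\begin{lemma}\label{finite}
Let $H$ be a finite group. Then $K^1(BH)=0$, the group $T^k(H)$ is annihilated by $|H|$ for $k>0$, and $\kappa\colon K^0(BH)\to T^0(H)$ is injective with finite cokernel.
\end{lemma}
\begin{proof}
The claim about $T^k(H)$ follows from the transfer. Let $H_p$ be a Sylow $p$-subgroup, and let $I_p(H)\subseteq R(H_p)$ be the image of the augmentation ideal of $R(H)$. By \cite[Theorem~0.3 and Section~3]{Luck} we have $K^1(BH)=0$, the group $I_p(H)$ is free of rank $|\con_p(H)|$, and restriction to the Sylow subgroups induces an isomorphism $\widetilde K^0(BH)\cong\prod_pI_p(H)\otimes\Z_p$.

The component of $\kappa$ for $q=1$ is the rank. On $\widetilde K^0(BH)$ the map $\kappa$ is the product of the $p$-completions of the maps
$$I_p(H)\to\Z^{\con_p(H)},\qquad v|_{H_p}\mapsto\bigl(\lambda_{|g|}(v(g))\bigr)_{(g)},$$
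where $v(g)$ is the value at $g$ of the character of $v$. Since $v(g^a)=\sigma_av(g)$, Lemma~\ref{normal} shows that these maps are injective. Their cokernels are finite since the ranks agree.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

The point of the following argument is that all cells of a given dimension are treated at once, before tensoring with $\Q$.

\begin{theorem}[Computation of $K^*(EG\times_GX)\otimes\Q$]\label{borel}
Let $X$ be a proper $G$-$CW$-complex of dimension $\le d$ such that the orders of its isotropy groups divide $\ell$. Then $T^k_G(X)\otimes\Q=0$ for $k>d$, and $\ch^n_G(X)$ is bijective for all $n$.
\end{theorem}
\begin{proof}
Suppose first that $X=\coprod_jG/H_j$, with an arbitrary index set. Then
$$K^n(X_{hG})=\prod_jK^n(BH_j),\qquad T^k_G(X)=\prod_jT^k(H_j).$$
By Lemma~\ref{finite} the first group is zero for odd $n$, and the second is annihilated by $\ell$ for $k>0$. The groups $H_j$ fall into finitely many isomorphism classes. So one positive integer annihilates the cokernels of all the injections $\kappa\colon K^0(BH_j)\to T^0(H_j)$. Their product is therefore an almost isomorphism, and the theorem holds for $d=0$.

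In general let $X_s$ be the $s$-skeleton and $I_s$ the $G$-set of $s$-cells of $X$. For every $G$-cohomology theory $h^*$, excision and suspension give
$$h^n(X_s,X_{s-1})\cong h^n\bigl(I_s\times(D^s,S^{s-1})\bigr)\cong h^{n-s}(I_s),$$
naturally in $h^*$. Hence $\ch^*_G(X_s,X_{s-1})$ is bijective and $T^k_G(X_s,X_{s-1})\otimes\Q=0$ for $k\ne s$. Induction over $s\le d$ and the Five-Lemma finish the proof.
\end{proof}

\begin{lemma}\label{smith}
If $X$ is a finite dimensional acyclic $G$-$CW$-complex, then $X\to\pt$ induces isomorphisms $K^*(BG)\cong K^*(X_{hG})$ and $T^*(G)\cong T^*_G(X)$.
\end{lemma}
\begin{proof}
The map $X_{hG}\to BG$ is an integral homology equivalence and hence a stable equivalence. This takes care of $K$-theory and of the factor for $q=1$.

Let $q>1$ be a power of $p$. By Smith theory the fixed point set of a finite $p$-group on a finite dimensional $\F_p$-acyclic complex is $\F_p$-acyclic \cite[Theorem~VII.10.5]{Brown}. Thus $F_q(X)\to F_q(\pt)$ is an $\F_p$-homology equivalence, and so is $Z_q(X)\to Z_q(\pt)$. The relative integral homology groups of the latter map are $\Z[1/p]$-modules. The functors $\hom_\Z(-,\Z_p)$ and $\ext_\Z(-,\Z_p)$ vanish on such modules, so the map induces an isomorphism on $H^*(-;\Z_p)$.
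\end{proof}

The last step would fail with $\Q_p$ in place of $\Z_p$, because the fixed point sets need not be rationally acyclic.

\begin{lemma}\label{necessary}
Let $G$ be any discrete group. If $\ch^0_G$ or $\overline{\ch}^0_G$ is surjective, then the finite subgroups of $G$ have bounded order.
\end{lemma}
\begin{proof}
Consider the element of the target whose component in $H^0(BG)$ is $1$ and whose other components vanish. From a preimage we get $x\in K^0(BG)$ of rank $N>0$ such that the components of $\kappa(x)$ vanish for all $q>1$. The restriction of $\chi_q(x)$ to points is an invariant element of the torsionfree group $H^0(Z_q(\pt);\Lambda_q)\otimes\Z[\zeta_q]$. By Lemma~\ref{normal} it is zero for $q>1$.

Let $P\subseteq G$ be a finite $p$-subgroup. The image $x_P$ of $x$ in $K^0(BP;\Z_p)=R(P)\otimes\Z_p$ thus has character $N$ at $1$ and $0$ elsewhere. The character map $R(P)\to\prod_{g\in P}\Z[\zeta_{|g|}]$ stays injective after tensoring with $\Z_p$. Hence $|P|\cdot x_P=N\cdot[\C P]$. Comparing the coefficients of the trivial representation, we see that $|P|$ divides $N$. By Sylow's theorem the order of every finite subgroup divides $N$.
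\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the orders are bounded, apply Theorem~\ref{borel} and Lemma~\ref{smith} to the given acyclic complex. The converse is Lemma~\ref{necessary}.
\end{proof}

\section{Multiplicative and Integral Structures}\label{sec:structures}

Omitting the maps $\lambda_q$ gives the ring structure. For the cocompact case compare \cite[Theorem~0.2 and Section~5]{Luck}.

\begin{theorem}[Multiplicative structure]\label{mult}
Suppose that $G$ admits a finite dimensional acyclic proper $G$-$CW$-complex and that the orders of its finite subgroups divide $\ell$. Then the maps $(c\otimes\id)\circ\chi_q$ induce an isomorphism of $\Z/2$-graded rings
$$K^*(BG)\otimes\Q\xrightarrow{\cong}\prod_{q\mid\ell}\ \prod_{i\in\Z}\bigl(H^{2i+*}(Z_q(\pt);\Lambda_q)\otimes\Q(\zeta_q)\bigr)^{\Gamma_q},$$
where the factor for $q$ carries the cup product.
\end{theorem}
\begin{proof}
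The map is multiplicative by Lemma~\ref{dold}~(d) and lands in the invariants by naturality of $c$. Its composite with the isomorphisms of Lemma~\ref{normal} is the bijection $\ch^*_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
(a) We may take $n\in\{0,1\}$. Choose integral multiples of $c_t$ as in Lemma~\ref{dold}~(c) for $0\le n+t\le d$ and for the finitely many theories $K^*(-;\Lambda_q)$ with $q\mid\ell$. They define, for all groups $G$ and all $X$ as in Theorem~\ref{borel}, natural homomorphisms
$$\phi(G,X)\colon K^n(X_{hG})\to\prod_{0\le 2i+n\le d}T_G^{2i+n}(X).$$
By that theorem their kernels and cokernels are torsion groups.

Suppose that there are pairs $(G_j,X_j)$ for $j\ge1$ such that the kernel or cokernel of $\phi(G_j,X_j)$ has an element of order $>j$. Put $G'=\bigoplus_jG_j$ and $X'=\coprod_jG'\times_{G_j}X_j$. Then $X'$ satisfies the same bounds $d$ and $\ell$, and $\phi(G',X')=\prod_j\phi(G_j,X_j)$. The kernel or cokernel of this product contains an element of infinite order, a contradiction. So the orders are bounded in terms of $d$ and $\ell$. Now apply Lemma~\ref{smith}.

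\smallskip\noindent
(b) Fix a power $q>1$ of $p$ and $k\le d$. Put $Z=Z_q(\pt)$ and $T=H^k(Z;\Z_p)$. By Theorem~\ref{main} it suffices to show that $T\otimes\Q$ has finite dimension over $\Q_p$; the case $k=0$ gives the finiteness of $\con_p(G)$. Let $\phi\colon K^n(BG)\to T$ be the corresponding component of the map in (a), where $n\equiv k \bmod 2$. Its image contains $p^bT$ for some $b$.

Let $\omega$ be the standard character of $\Z/q$ and put $e=q(b+1)$. Since $(1-\omega)^q\in pR(\Z/q)$, the element $(1-\omega)^e$ is divisible by $p^{b+1}$. Let $Z^{(k)}$ be the $k$-skeleton of $Z$. By the Gysin sequence, the kernel of
$$K^n(B\Z/q\times Z^{(k)};\Z_p)\to K^n\bigl(S^{2e-1}/(\Z/q)\times Z^{(k)};\Z_p\bigr)$$
consists of multiples of $(1-\omega)^e$.

Let $U\subseteq K^n(BG)$ be the subgroup of elements vanishing on the $(2e-1+k)$-skeleton. For $x\in U$ the class $m_q^*x$ restricts to an element of this kernel, by cellular approximation. So $\phi(x)|_{Z^{(k)}}$ is divisible by $p^{b+1}$. Restriction to $Z^{(k)}$ is injective on $H^k(-;\Z/p^{b+1})$, and hence $\phi(x)\in p^{b+1}T$.

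The group $K^n(BG)/U$ is finitely generated, as it has a finite filtration by subquotients of the groups $H^s(BG;\Z)$. It follows that $p^bT/p^{b+1}T$ is finite. Now $T$ is the Pontryagin dual of $H_k(Z;\Z/p^\infty)$, so $T$ and $p^bT$ are pro-$p$-groups. By Nakayama's lemma $p^bT$ is a finitely generated $\Z_p$-module.
\end{proof}

\section{Necessary and Sufficient Finiteness Conditions}\label{sec:range}

\begin{lemma}\label{coefficients}
Let $(R,\Lambda)$ be $(\Z,\Z)$ or $(\Z_{(p)},\Z_p)$, and let $Y$ be a $CW$-complex. The map $H^k(Y;\Lambda)\otimes\Q\to H^k(Y;\Lambda\otimes\Q)$ is bijective for all $k$ if and only if $H_k(Y;R)$ is an almost finitely generated $R$-module for all $k$.
\end{lemma}
\begin{proof}
For every $R$-module $M$ the map $\hom_R(M,\Lambda)\otimes\Q\to\hom_R(M,\Lambda\otimes\Q)$ is injective. By the universal coefficient theorem, bijectivity for all $k$ is therefore equivalent to the following two conditions on all the modules $M=H_k(Y;R)$:
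\begin{itemize}
\item[(i)] Every $R$-map $M\to\Lambda\otimes\Q$ has a positive multiple with values in $\Lambda$;
\item[(ii)] The group $\ext_R(M,\Lambda)$ is torsion.
\end{itemize}
Both hold if $M$ is almost finitely generated.

Conversely assume (i) and (ii). If $M$ contained an infinite independent sequence $x_1,x_2,\ldots$, a map $M\to\Q$ with $x_j\mapsto1/j!$ would contradict (i). So $M/\tors(M)$ embeds in some $\Q^s$. By (i), applied to the coordinates, a multiple of it lies in $R^s$, because $\Q\cap\Lambda=R$. Hence $M$ is the direct sum of $\tors(M)$ and a finitely generated free module.

Consequently $\ext_R(M,\Lambda)\cong\hom_R(\tors(M),(\Lambda\otimes\Q)/\Lambda)$ is the Pontryagin dual of $\tors(M)$. A compact abelian torsion group has finite exponent by Baire's theorem. So (ii) implies that $\tors(M)$ has finite exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
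Condition (a) is necessary by Lemma~\ref{necessary}, so we assume it. Then only finitely many primes occur. By Theorem~\ref{main}, $\overline{\ch}^*_G$ is bijective if and only if the maps
\begin{align*}
H^k(BG;\Z)\otimes\Q&\to H^k(BG;\Q),\\
\Bigl(\prod_{(g)\in\con_p(G)}H^k(B\Cg;\Z_p)\Bigr)\otimes\Q&\to\prod_{(g)\in\con_p(G)}H^k(B\Cg;\Q_p)
\end{align*}
are bijective for all $k$ and $p$. For $k=0$ the image of the second map consists of the bounded functions $\con_p(G)\to\Q_p$. So (b) is necessary. Given (b), the products are finite and we can apply Lemma~\ref{coefficients} to each factor.
\end{proof}

\begin{remark}[Comparison with L\"uck's map]\label{comparison}
The map \eqref{luck} is defined for every proper $G$-$CW$-complex $X$. It is bijective for finite $X$ by Theorem~\ref{borel} and Lemma~\ref{coefficients}. Sections~1 and~4 of \cite{Luck} provide another natural map with the same source and target which is bijective for finite $X$. The target is a product of cohomology groups with field coefficients, so it is the inverse limit of its values on the finite $G$-subcomplexes $Y\subseteq X$. Hence each of the two maps can be identified with
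$$K^n(X_{hG})\otimes\Q\to\varprojlim\nolimits_Y\bigl(K^n(Y_{hG})\otimes\Q\bigr).$$
Taking $X=\underline EG$, we see that Theorem~\ref{range} applies to both.
\end{remark}

\section{A Counterexample of Type VF}\label{sec:counter}

In this section we prove Theorem~\ref{counter}. Put $P=\Z/p$. We first construct a group of type VF in which a centralizer differs homologically from a finite complex by $\Z/p^\infty$. Then we remove the remaining rational homology by amalgamations.

A \emph{$P$-complex} is a finite simplicial complex with a simplicial $P$-action for which every invariant simplex is fixed pointwise.

\begin{lemma}\label{flag}
There are connected flag $P$-complexes $S$ and $L$ and $P$-embeddings $i_0,i_1\colon S\to L$ onto full subcomplexes such that:
\begin{enumerate}
\item The map $i_0$ is a homotopy equivalence, and $i_1(S)$ lies in a contractible full subcomplex $D\subseteq L$, which need not be invariant;
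\item Both $S^P$ and $L^P$ are homotopy equivalent to $S^1$, and the maps $i_0^P$ and $i_1^P$ have degrees $1$ and $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the join $S^1*P$, where $P$ acts trivially on $S^1$. It consists of a circle and $p$ discs $D_h$, $h\in P$, and is homotopy equivalent to a wedge of $2$-spheres. A selfmap of degree $p$ of the circle extends over one of the discs. Since $\pi_2(\Sigma)=H_2(\Sigma)$, we can arrange that this disc is sent to the cellular chain $\sum_hD_h$. Extend equivariantly to $f\colon\Sigma\to\Sigma$. All discs are sent to the same chain. So $f$ is zero on $H_2(\Sigma)$ and hence non-equivariantly nullhomotopic. As $\Sigma*P$ consists of $p$ freely permuted cones on $\Sigma$, the map $f$ extends to a $P$-map $\Sigma*P\to\Sigma$.

Let $B$ be an iterated barycentric subdivision of $\Sigma*P$ and $B_0\subseteq B$ the induced subdivision of $\Sigma$. If $B$ is fine enough, there are equivariant simplicial approximations $e_0\colon B_0\to\Sigma$ of the identity and $e_1\colon B\to\Sigma$ of the extension of $f$. Take the disjoint union of the face posets of $B_0$, $B$ and $\Sigma$. Declare in addition a simplex $\sigma$ in the first or second poset to be greater than all faces of $e_0(\sigma)$ or $e_1(\sigma)$ respectively. Let $L$ be the order complex. It is a flag $P$-complex containing the barycentric subdivisions $B_0'$, $B'$ and $\Sigma'$ as disjoint full subcomplexes.

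The order preserving map $r=(e_0,e_1,\id)$ satisfies $r\le\id$, so it is a $P$-homotopy equivalence $L\to\Sigma'$. Put $S=B_0'$. Let $i_0$ be the inclusion of the first of the three subcomplexes and $i_1$ the inclusion of $B_0'$ into $B'$. Then $ri_0\simeq\id$ and $ri_1\simeq f$ equivariantly. Take for $D$ one of the $p$ subdivided cones in $B'$.
\end{proof}

We recall the spaces of Bestvina and Brady \cite{BB}. For a non-empty finite flag complex $L$ with vertex set $V$ put
$$Y_L=\Bigl\{(x,s)\in(\R/\Z)^V\times\R\ \Big|\ \operatorname{supp}(x)\text{ is empty or a simplex},\ \sum_vx_v\equiv s\Bigr\}.$$
This is an infinite cyclic cover of the Salvetti complex of $L$. It is a connected locally CAT(0) cube complex with one vertex $v_n$ at each height $s=n\in\Z$. Let $\tau(x,s)=(x,s+1)$. For a compact interval $J$ with endpoints in $\frac12+\Z$, possibly a point, let $Y_L^J$ be the compact polyhedron defined by $s\in J$.

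The link of $v_n$ has the vertices $(v,\pm)$ for $v\in V$. Forgetting the sign maps it to $L$, and this map restricts to isomorphisms on the ascending and on the descending link. Suppose that $J'$ arises from $J$ by adding a unit interval containing $n\in\Z$. The Morse lemma of \cite[Section~2]{BB} says that $Y_L^{J'}$ deformation retracts onto the union of $Y_L^J$ and the cone with apex $v_n$ on one of these two copies of $L$. The retraction is defined cube by cube, so it respects $Y_S$ for every full subcomplex $S\subseteq L$.

\begin{lemma}\label{morse}
\begin{enumerate}
\item If $L$ is contractible, then $Y_L^J\to Y_L$ is a homotopy equivalence. If the inclusion of a full subcomplex $S\subseteq L$ is a homotopy equivalence, then so is $Y_L^J\cup Y_S\to Y_L$;
\item There are isomorphisms
$$H_k(Y_L,Y_L^J;\Z)\cong\bigoplus_{n\in\Z\setminus J}\widetilde H_{k-1}(L;\Z)$$
which are natural for embeddings of full subcomplexes. Under them $\tau$ shifts $n$ by one, and enlarging $J$ induces the projection.
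\end{enumerate}
\end{lemma}
\begin{proof}
(a) Enlarge $J$ step by step. Each step attaches the cone on $L$, along $L$ in the first case and along $L\cup\operatorname{cone}(S)$ in the second. These subspaces are contractible, so each step is a homotopy equivalence.

\smallskip\noindent
(b) Define the component for $n$ by
$$H_k(Y_L,Y_L^J)\to H_k(Y_L,Y_L\setminus\{v_n\})\cong\widetilde H_{k-1}(\operatorname{link}(v_n))\to\widetilde H_{k-1}(L).$$
Almost all components vanish on a given class, and the compatibilities are clear. We show by induction that $H_k(Y_L^{J'},Y_L^J)$ maps isomorphically to the sum over the integers in $J'\setminus J$. Let $J''$ arise from $J'$ by adding a unit interval containing $n$. The isomorphism for $J'$ factors through $H_k(Y_L^{J''},Y_L^J)$. So the sequence of the triple $(Y_L^{J''},Y_L^{J'},Y_L^J)$ breaks into short exact sequences. By the Morse lemma the component for $n$ is an isomorphism on $H_k(Y_L^{J''},Y_L^{J'})$. This gives the claim for $J''$. Finally pass to the colimit.
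\end{proof}

\begin{lemma}\label{first}
There is a group $G_0=H_0\rtimes P$ with the following properties. The group $H_0$ is of type F, and every subgroup of order $p$ is conjugate to $P$. If $C_0$ is the centralizer of $P$ in $H_0$, there is a map $W\to BC_0$ from a finite connected complex such that $H_k(BC_0,W;\Z)$ is $\Z/p^\infty$ for $k=2$ and zero otherwise.
\end{lemma}
\begin{proof}
Take the data of Lemma~\ref{flag}. Let $M$ be obtained from $Y_L$ by attaching $Y_S\times[0,1]$ via
$$(y,0)\sim i_0(y),\qquad(y,1)\sim\tau i_1(y).$$
The vertex links of this cube complex arise from those of $Y_L$ by coning off two full subcomplexes. So they are flag, and the universal cover $\widetilde M$ is a complete CAT(0) space \cite[Theorem~II.5.20]{BH}. Put $H_0=\pi_1(M)$.

We show that $M$ has the homotopy type of a finite complex. Fix an interval $J$. The map $\tau i_1$ lands in $Y_D$. By Lemma~\ref{morse}~(a) we can replace it by a homotopic map with values in $Y_D^J\subseteq Y_L^J$. Both attaching maps now land in $Y_L^J\cup Y_{i_0(S)}$, and by the same lemma we can replace $Y_L$ by this subspace. The result is $Y_L^J$ with $Y_S\times[0,1]$ attached along $Y_S^J\times\{0\}\cup Y_S\times\{1\}$. The cylinder deformation retracts onto $Y_S^J\times[0,1]\cup Y_S\times\{1\}$. So $M$ is homotopy equivalent to $Y_L^J$ with the compact cylinder $Y_S^J\times[0,1]$ attached. Hence $H_0$ is of type F.

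The group $P$ acts on $Y_S$ and $Y_L$ by permuting coordinates, and thus on $M$. The fixed point set $M^P$ is built from $Y_{S^P}$ and $Y_{L^P}$ in the same way as $M$ is built from $Y_S$ and $Y_L$. In particular it is connected. Let $G_0=H_0\rtimes P$ be the group of all lifts of elements of $P$ to $\widetilde M$. Each subgroup of order $p$ has a non-empty convex fixed point set \cite[Corollary~II.2.8]{BH}. These sets are the components of the preimage of $M^P$, because isotropy groups inject into $P$. Since $H_0$ permutes the components transitively, all subgroups of order $p$ are conjugate. The stabilizer of $\widetilde M^P$ in $H_0$ is $C_0$. So $M^P$ is a model for $BC_0$.

Put $J_0=\{-\frac12\}$ and $J_1=[-\frac12,\frac12]$. As $J_1$ contains $J_0$ and $J_0+1$, we have the compact polyhedron
$$W=Y_{L^P}^{J_1}\cup\bigl(Y_{S^P}^{J_0}\times[0,1]\bigr)\subseteq M^P$$
and the Mayer--Vietoris sequence
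$$\cdots\to H_k(Y_{S^P},Y_{S^P}^{J_0})\xrightarrow{(i_0)_*-(\tau i_1)_*}H_k(Y_{L^P},Y_{L^P}^{J_1})\to H_k(M^P,W)\to\cdots.$$
By Lemmas~\ref{flag}~(b) and~\ref{morse}~(b) the first two groups vanish for $k\ne2$. For $k=2$ write $t^n$ for the generator at height $n$. Then the map between them is
$$\Z[t^{\pm1}]\to\Z[t^{\pm1}]/(\Z\cdot t^0),\qquad x\mapsto(1-pt)x.$$
It is injective since no non-zero multiple of $1-pt$ is constant. Its cokernel is $\Z[1/p]/\Z=\Z/p^\infty$. Finally, $W$ is connected since $H_1(M^P,W)=0$.
\end{proof}

We will use the following form of the Kan--Thurston theorem. For a finite connected complex $W$ there are groups $\Gamma\subseteq A$ of type F, with $A$ acyclic, and a homology equivalence $B\Gamma\to W$. This follows from \cite[Theorem~A]{Leary}, applied to the inclusion of a triangulation of $W$ into its cone. Acyclic groups will play the role of cones, as in \cite{BDH}.

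\begin{proof}[Proof of Theorem~\ref{counter}]
Choose $\Gamma\subseteq A$ for the complex $W$ of Lemma~\ref{first}. Let $\theta\colon\Gamma\to C_0$ be induced by $B\Gamma\to W\to BC_0$. Embed $\Gamma$ into $H_0\times A$ by $\gamma\mapsto(\theta(\gamma),\gamma)$ and put
$$H_1=(H_0\times A)*_\Gamma A,\qquad G_1=H_1\rtimes P=(G_0\times A)*_{P\times\Gamma}(P\times A).$$
Here $P$ acts trivially on both copies of $A$ and on $\Gamma$. The group $H_1$ is of type F. Every subgroup of order $p$ of $G_1$ is conjugate into a factor and hence conjugate to $P$.

The centralizer of $P$ in $H_1$ is $C_1=(C_0\times A)*_\Gamma A$. To see this, let $h$ generate $P$ and let $w_1\cdots w_m$ be a reduced word in $H_1$ which is fixed by $h$. The normal form theorem gives $h(w_1)=w_1\gamma$ for some $\gamma\in\Gamma$. Then $w_1=h^p(w_1)=w_1\gamma^p$, so $\gamma=1$ as $\Gamma$ is torsionfree. By induction all letters are fixed. Since $A$ is acyclic, the Mayer--Vietoris sequence now gives
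\begin{equation}\label{prufer}
\widetilde H_k(BC_1;\Z)\cong H_k(BC_0,W;\Z)\cong\begin{cases}\Z/p^\infty&k=2;\\0&k\ne2.\end{cases}
\end{equation}

Next we remove the rational homology of $G_1$. As $G_1$ is of type VF, it has a classifying space of finite type, and its rational homology vanishes above some degree $e\ge2$. Add to the $e$-skeleton a set of $(e+1)$-cells whose boundaries form a basis of the rational boundaries in degree $e$. This gives a finite connected subcomplex $W'\subseteq BG_1$ whose inclusion is a rational homology equivalence. Choose $\Gamma'\subseteq A'$ for $W'$. Let $\theta'\colon\Gamma'\to G_1$ be the induced homomorphism and $\pi\colon G_1\to P$ the projection. Define
$$G=(G_1\times A')*_{\Gamma'}(P\times A')$$
using the embeddings $\gamma\mapsto(\theta'(\gamma),\gamma)$ and $\gamma\mapsto(\pi\theta'(\gamma),\gamma)$.

The projections of the two factors to $P$ agree on $\Gamma'$ and give a split surjection $G\to P$. Its kernel $H$ acts cocompactly on the Bass--Serre tree with isotropy groups isomorphic to $H_1\times A'$, $A'$ and $\ker(\pi\theta')$. All of these are of type F, and hence so is $H$. The embedding $\Gamma'\to G_1\times A'$ is a rational homology equivalence and $P\times A'$ is rationally acyclic. So $G$ is rationally acyclic.

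A non-trivial element of finite order of $G$ has order $p$. It fixes exactly one vertex of the tree, because $\Gamma'$ is torsionfree. So the conjugacy classes and centralizers of such elements can be read off in the two factors. There are $p-1$ classes with centralizer $P\times C_1\times A'$ and $p-1$ classes with centralizer $P\times A'$. All these groups are rationally acyclic by \eqref{prufer}.

On the other hand \eqref{prufer} shows that $\widetilde H^*(BC_1;\Z_p)$ is concentrated in degree $3$, where it is $\ext_\Z(\Z/p^\infty,\Z_p)\cong\Z_p$. The factors $P$ and $A'$ do not affect $H^*(-;\Z_p)\otimes\Q$. The groups $H^k(BG;\Z)$ are finitely generated and hence finite for $k>0$. Since $G$ has finite virtual cohomological dimension, Theorem~\ref{main} applies and gives
\[K^0(BG)\otimes\Q\cong\Q\times(\Q_p)^{2p-2},\qquad K^1(BG)\otimes\Q\cong(\Q_p)^{p-1}.\qedhere\]
\end{proof}

\section{Morava $E$-Theory}\label{sec:morava}

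Let $E$ be Morava $E$-theory of height $h\ge1$ at the prime $p$. We recall what we need from \cite[Theorem~C and Sections~5 and~6]{HKR}. Put $A_r=(\Z/p^r)^h$. The $E^*$-module $E^*(BA_r)$ is finitely generated free and lies in even degrees. Inverting the Euler classes of the non-trivial characters in $E^0(BA_r)$ gives a finite faithfully flat $E^0[1/p]$-algebra $L_r$. Let $L_\infty$ be the colimit of the $L_r$. If $H$ is a finite group whose elements of $p$-power order have order dividing $p^r$, restriction along homomorphisms $A_r\to H$ induces an isomorphism
\begin{equation}\label{hkr}
L_r\otimes_{E^0}E^n(BH)\xrightarrow{\cong}\prod_{\hom(A_r,H)/H}L_r\otimes_{E^0}E^n.
\end{equation}
Moreover $E^n(BH)$ is finitely generated over the Noetherian ring $E^0$ \cite[Corollary~4.4]{GS}.

\begin{theorem}[Higher heights]\label{morava}
Suppose that $G$ admits an $\F_p$-acyclic proper $G$-$CW$-complex of dimension $d<\infty$ and that its finite $p$-subgroups have bounded order. Then there is a multiplicative isomorphism
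$$L_\infty\otimes_{E^0}E^n(BG)\cong\bigoplus_{k=0}^dL_\infty\otimes_{E^0}\Bigl(\prod_{(g_1,\ldots,g_h)}H^k(BC_G\langle g_1,\ldots,g_h\rangle;E^{n-k})\Bigr),$$
where the product runs over the conjugacy classes of $h$-tuples of commuting elements of $p$-power order, the identity being allowed.
\end{theorem}

If $\underline EG$ has a cocompact model, the product is finite and the centralizers have finitely generated homology. Then $L_\infty$ can be moved into the coefficients, which gives the formula of \cite[Theorem~B]{LPS}. For $h=1$ the theorem concerns $p$-adic $K$-theory and requires no bound on the torsion prime to $p$.

\begin{proof}
Let $p^r$ bound the orders of the finite $p$-subgroups. It suffices to prove the claim for $L_r$. Put $Z(X)=(\coprod_{\alpha\colon A_r\to G}X^{\alpha(A_r)})_{hG}$. As in Section~\ref{sec:character} there is a natural map $BA_r\times Z(X)\to X_{hG}$. The maps $c_t$ of Lemma~\ref{dold} are multiplicative and in particular $E^0$-linear. Together with the K\"unneth isomorphism they give a multiplicative transformation of $G$-cohomology theories
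$$L_r\otimes_{E^0}E^n(X_{hG})\to\prod_{k\ge0}L_r\otimes_{E^0}H^k(Z(X);E^{n-k}).$$

We claim that it is bijective for $X=\coprod_jG/H_j$ with all $H_j$ finite. The factors for $k>0$ vanish, since $p^r$ annihilates $H^k(Z(X);E^{n-k})$. Let $D$ be the image of $E^0(BA_r)$ in $L_r$. The inverses of the Euler classes are integral over $D[1/p]$ and hence lie in it. So $L_r=D[1/p]$. For finite $H\subseteq G$ consider the character map
$$\psi_H\colon D\otimes_{E^0}E^n(BH)\to\prod_{\hom(A_r,H)/H}D\otimes_{E^0}E^n.$$
Its source and target are finitely generated over $E^0$. By \eqref{hkr} its kernel and cokernel are annihilated by a power of $p$.

This power can be chosen independently of $H$. Indeed, the transfer of $1$ from a Sylow subgroup $H_p$ is a unit in $E^0(BH)$, as its augmentation $[H:H_p]$ is a unit. So the double coset formula identifies $E^n(BH)$ with the stable elements of $E^n(BH_p)$. Thus $\psi_H$ depends only on $H_p$ and on the set of isomorphisms between its subgroups which are induced by conjugation in $H$. Since $|H_p|\le p^r$, there are finitely many possibilities.

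The functor $D\otimes_{E^0}-$ commutes with products because $D$ is finitely presented. Taking the product of the $\psi_{H_j}$ and inverting $p$ proves the claim. The induction in the proof of Theorem~\ref{borel} now gives bijectivity, and the vanishing of the factors for $k>d$, for all proper $X$ of dimension $\le d$.

If $X$ is also $\F_p$-acyclic, then $X_{hG}\to BG$ and $Z(X)\to Z(\pt)$ are $\F_p$-homology equivalences by Smith theory. They induce isomorphisms on $E^*$ and on $H^*(-;E^t)$, since these theories are represented by $p$-complete spectra.
\end{proof}

\section{Examples and Further Remarks}\label{sec:examples}

\begin{example}[Infinitely many conjugacy classes]
Let $G$ be the free product of countably infinitely many copies of $\Z/p$. This group is used in \cite[Example~7.1]{Luck} to show that \eqref{luck} requires finiteness conditions. It violates condition (b) of Theorem~\ref{range}. Theorem~\ref{main} applies to it and gives the correct value $K^0(BG)\otimes\Q\cong\Q\times\bigl((\prod_{j\ge1}(\Z_p)^{p-1})\otimes\Q\bigr)$.
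\end{example}

\begin{example}[The condition on centralizers is local]
Let $m\ge2$, let $C=\Z[1/m]$, and let $B=C\rtimes\Z$ be the Baumslag--Solitar group $BS(1,m)$. Put $G=B*_C(C\times\Z/p)$. It has finite virtual cohomological dimension. Its homology is finitely generated in each degree, because the groups $H_k(C\times\Z/p,C;\Z)$ are finite. There are $p-1$ conjugacy classes of non-trivial torsion elements, each with centralizer $C\times\Z/p$. The integral homology of this centralizer is not almost finitely generated, so \cite[Theorem~6.1]{Luck} never applies. By Theorem~\ref{range} the map $\overline{\ch}^*_G$ is bijective if and only if $p$ does not divide $m$.
\end{example}

\begin{remark}[Neither hypothesis can be dropped]
We do not compute $K^*(BG)\otimes\Q$ for groups with unbounded torsion or of infinite dimension. In both cases the two sides in Theorem~\ref{main} need not even be abstractly isomorphic.

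Hall's universal group is countable and locally finite, so it acts on a tree with finite isotropy groups. It is acyclic \cite{Berrick}, and hence $K^0(BG)\otimes\Q=\Q$. But it contains every finite group, so $T^0(G)\otimes\Q$ is uncountable.

On the other hand, apply \cite[Theorem~A]{Leary} to a triangulation of $B\Z/p$. This yields a group $G$ and a homology equivalence $BG\to B\Z/p$. The group is a directed union of groups of type F and hence torsionfree. The target of $\ch_G^0$ is therefore $\Q$, whereas $K^0(BG)\otimes\Q\cong\Q\times(\Q_p)^{p-1}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adem1} A.~Adem. Representations and $K$-theory of discrete groups. \emph{Bull. Amer. Math. Soc.} 28 (1993), 95--98.

\bibitem{Adem2} A.~Adem. Characters and $K$-theory of discrete groups. \emph{Invent. Math.} 114 (1993), 489--514.

\bibitem{Arlettaz} D.~Arlettaz. Exponents for extraordinary homology groups. \emph{Comment. Math. Helv.} 68 (1993), 653--672.

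\bibitem{Atiyah} M.~F. Atiyah. Characters and cohomology of finite groups. \emph{Publ. Math. IH\'ES} 9 (1961), 23--64.

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16 (1980), 1--47.

\bibitem{Berrick} A.~J. Berrick. Universal groups, binate groups and acyclicity. In \emph{Group theory (Singapore, 1987)}, de Gruyter, 1989, 253--266.

\bibitem{BB} M.~Bestvina and N.~Brady. Morse theory and finiteness properties of groups. \emph{Invent. Math.} 129 (1997), 445--470.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{Brown} K.~S. Brown. \emph{Cohomology of groups}. Springer, 1982.

\bibitem{GS} J.~P.~C. Greenlees and N.~P. Strickland. Varieties and local cohomology for chromatic group cohomology rings. \emph{Topology} 38 (1999), 1093--1139.

\bibitem{Hamilton} M.~Hamilton. When is group cohomology finitary? arXiv:0803.2540.

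\bibitem{HKR} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel. Generalized group characters and complex oriented cohomology theories. \emph{J. Amer. Math. Soc.} 13 (2000), 553--594.

\bibitem{JL} M.~Joachim and W.~L\"uck. Topological $K$-(co)homology of classifying spaces of discrete groups. \emph{Algebr. Geom. Topol.} 13 (2013), 1--34.

\bibitem{Kropholler} P.~H. Kropholler. On groups of type $(FP)_\infty$. \emph{J. Pure Appl. Algebra} 90 (1993), 55--67.

\bibitem{KM} P.~H. Kropholler and G.~Mislin. Groups acting on finite dimensional spaces with finite stabilizers. \emph{Comment. Math. Helv.} 73 (1998), 122--136.

\bibitem{Leary} I.~J. Leary. A metric Kan--Thurston theorem. \emph{J. Topol.} 6 (2013), 251--284.

\bibitem{LN} I.~J. Leary and B.~E.~A. Nucinkis. Some groups of type VF. \emph{Invent. Math.} 151 (2003), 135--165.

\bibitem{Luck} W.~L\"uck. Rational computations of the topological $K$-theory of classifying spaces of discrete groups. \emph{J. Reine Angew. Math.} 611 (2007), 163--187. Numbering as in arXiv:math/0507237.

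\bibitem{LO} W.~L\"uck and B.~Oliver. The completion theorem in $K$-theory for proper actions of a discrete group. \emph{Topology} 40 (2001), 585--616.

\bibitem{LPS} W.~L\"uck, I.~Patchkoria and S.~Schwede. Character theory and Euler characteristic for orbispaces and infinite groups. arXiv:2410.14510.

\bibitem{LRV} W.~L\"uck, H.~Reich and M.~Varisco. Commuting homotopy limits and smash products. \emph{$K$-Theory} 30 (2003), 137--165.

\end{thebibliography}

\end{document}
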